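\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Or}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Fil}{\operatorname{Fil}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Control of fusion from short ranges of cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
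The mod $p$ cohomology of a $p$-local finite group with Sylow subgroup $S$ of order $p^m>1$ cannot vanish in $2(p-1)m-1$ consecutive positive degrees. A range of comparable length, placed anywhere, decides nilpotency and the normality of $S$. We also prove an effective form of Mislin's theorem: for $p\geq5$, a saturated subsystem over $S$ which has the same cohomology in $|S|^{o(1)}$ consecutive positive degrees is the whole system. For a subgroup $H$ of index prime to $p$ in a finite group, $|H|^{o(1)}$ degrees suffice at every prime.
\end{abstract}

\maketitle

\section*{Introduction}

How much cohomology does it take to determine fusion? Let $G$ be a finite group with Sylow $p$-subgroup $S$. Then $G$ is $p$-nilpotent as soon as the restriction $H^i(G;\F_p)\to H^i(S;\F_p)$ is an isomorphism for $i=1$ (Tate \cite{Tat}), for $i=2$ (Stammbach \cite{Sta}), or for all large $i$ (Atiyah, see \cite{Qui71}). Cantarero, Scherer and Viruel \cite{CSV} extended these criteria to $p$-local finite groups.

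Mislin \cite{Mis} went beyond nilpotency. He proved that a subgroup $H\geq S$ controls fusion whenever restriction to $H$ is an isomorphism in all degrees; Park \cite{Par} treats fusion systems. Benson, Grodal and Henke \cite{BGH} showed that fusion is detected on abelian subgroups of small exponent, and recovered the version of Mislin's theorem which only uses all large degrees. In this generality no fixed finite set of degrees is enough. A finite range depending on $H$ follows from Symonds' theorem that $H^*(H;\F_p)$ is generated in degrees less than $|H|$ \cite{Sym}.

A related problem is to bound the gaps in the cohomology of a single group. Benson, Carlson and Robinson \cite{BCR} gave a bound, valid for all coefficients, in terms of the degrees of a system of parameters. These degrees can be as large as $|S|$.

We show that far fewer degrees are needed in both problems, and that their position is irrelevant. Write $|S|=p^m$, and call a set of consecutive positive integers a \emph{window}. Our first result is that the mod $p$ cohomology of a non-trivial $p$-local finite group never vanishes throughout a window of length
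\[
2(p-1)m-1
\]
(Theorem~\ref{gap}). For every $m$ this is optimal up to the factor $(2p-2)/(2p-3)$. A window of the same length, or of length $4m-1$ if $p=2$, decides nilpotency and the normality of any weakly closed subgroup (Theorem~\ref{normal}).

For arbitrary subsystems over $S$ we obtain effective versions of Mislin's theorem. A subgroup $H\geq S$ controls fusion if restriction is an isomorphism in one window of length $2m\,p^{\sqrt{2\log_p|H|}}$, with the base $p$ replaced by $4$ when $p=2$ (Theorem~\ref{groups}). For $p\geq5$ and any two saturated fusion systems $\Ee\leq\Ff$ over $S$, exotic or not, an isomorphism in one window of length
\[
2m\,p^{\,Cm^{3/4}\sqrt{\log(m+1)}}=|S|^{o(1)}
\]
forces $\Ee=\Ff$, where $C$ is an absolute constant (Theorem~\ref{main}). Behind the last statement is a sharpening of \cite[Theorem~B]{BGH}: elementary abelian subgroups of rank at most $Cm^{3/4}\sqrt{\log(m+1)}$ already control fusion. We do not claim that these two bounds are optimal; see Remark~\ref{limits}.

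Passing from cohomology to characters through a spectral sequence is Atiyah's idea. It is carried out in \cite{BGH} with the generalized characters of Hopkins, Kuhn and Ravenel \cite{HKR}. Those arguments invert $p$. We keep track of valuations instead. A class of high skeletal filtration has a highly divisible character, whereas a transfer only introduces a factor dividing $p^m$. This is the source of the logarithm. The classification of finite simple groups is used only for Theorem~\ref{main}, through a theorem of Collins \cite{Col}.

\medskip

Section~1 collects the background. Section~2 compares cohomology with characters, and Section~3 applies this to gaps. Nilpotency and normality are the subject of Section~4, and Mislin's theorem for finite groups that of Section~5. Section~6 constructs short chains of centralizers in constrained groups. They are used in Section~7 to treat arbitrary fusion systems.

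\section{Fusion systems and transfer operators}

This section fixes notation and records the results that we quote. General references are \cite{BLO} and \cite{AKO}. Throughout, $S$ is a group of order $p^m>1$ and $\Ee\leq\Ff$ are saturated fusion systems over $S$. We write $H^*(\Ff)\subseteq H^*(S;\F_p)$ for the ring of stable elements. It is $H^*(|\Ll|;\F_p)$ if $(S,\Ff,\Ll)$ is a $p$-local finite group \cite[Theorem~5.8]{BLO}, and $H^*(G;\F_p)$ if $\Ff=\Ff_S(G)$. The system $\Ff$ is \emph{nilpotent} if $\Ff=\Ff_S(S)$.

By Alperin's fusion theorem \cite[Theorem~A.10]{BLO}, every morphism of $\Ff$ is a composite of restrictions of automorphisms of fully normalized, centric, radical subgroups. A normal subgroup of $\Ff$ lies in all of these \cite[Proposition~I.4.5]{AKO}. If $P$ is centric and fully normalized, then $N_\Ff(P)$ has a \emph{model} \cite[Proposition~4.3]{BCGLO}. This is a finite group $G$ with Sylow subgroup $N_S(P)$ and fusion system $N_\Ff(P)$, such that $P\trianglelefteq G$ and $C_G(P)\leq P$.

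\begin{lemma}\label{radical}
Let $P$ be centric and radical in $\Ff$, and let $Q\trianglelefteq S$. If $\aut_Q(P)\leq O_p(\aut_\Ff(P))$, then $Q\leq P$.
\end{lemma}

\begin{proof}
The hypotheses give $N_Q(P)\leq P$. So $P$ is self-normalizing in the $p$-group $PQ$.
\end{proof}

A $p$-group has \emph{small exponent} if its exponent divides $p$ for $p$ odd, or divides $4$ for $p=2$. We say that $\Ee$ \emph{controls the fusion of} $A\leq S$ if $\Hom_\Ee(A,S)=\Hom_\Ff(A,S)$.

\begin{theorem}[{\cite[Theorem~B, Theorem~2.1, Main Lemma~2.4]{BGH}}]\label{bgh}
\leavevmode
\begin{itemize}
\item[(a)] If $\Ee$ controls the fusion of all abelian subgroups of small exponent, then $\Ee=\Ff$.
\item[(b)] A finite $p$-group $P$ has a characteristic subgroup of small exponent on which every non-trivial $p'$-automorphism of $P$ acts non-trivially.
\item[(c)] Let $P$ be centric and fully normalized in $\Ff$, with $\aut_\Ee(R)=\aut_\Ff(R)$ for all $P<R\leq N_S(P)$. If $\Ee$ controls the fusion of $Q\trianglelefteq P$, then $\aut_\Ff(P)=\langle\aut_\Ee(P),C_{\aut_\Ff(P)}(Q)\rangle$.
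\end{itemize}
\end{theorem}

\begin{definition}
A \emph{transfer operator} is an expression formed by sums, differences and composites from the symbols $\tr_P^S\circ\varphi^*$, where $P\leq S$ and $\varphi\colon P\to S$ is a monomorphism.
\end{definition}

Such an operator defines a stable self-map of $BS_+$, so it acts on every cohomology theory of $BS$. It also acts on class functions. Given a finite abelian $p$-group $\Lambda$ and a commutative ring $R$, let $\Cl(P;R)$ be the module of conjugation invariant functions $\Hom(\Lambda,P)\to R$. Set
\begin{equation}\label{transfer}
(\varphi^*f)(a)=f(\varphi a),\qquad
(\tr_P^Sf)(a)=\sum_{gP\in(S/P)^{a(\Lambda)}}f(g^{-1}ag).
\end{equation}
These formulas only involve homomorphisms with the same kernel as $a$. In particular transfer operators preserve the submodule $\Cl^0(S;R)$ of functions vanishing on the trivial homomorphism. A class function on $S$ is \emph{$\Ff$-stable} if it is constant on $\Ff$-conjugacy classes.

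\begin{proposition}\label{omega}
There is a transfer operator $\omega_\Ff$ which acts on $H^*(S;\F_p)$ and on $\Cl(S;\F_p)$ as a projection onto the $\Ff$-stable elements.
\end{proposition}

\begin{proof}
By \cite[Proposition~5.5]{BLO} there is a biset $\Omega=\coprod_iS\times_{(P_i,\varphi_i)}S$ with the following properties. Each $\varphi_i$ is in $\Ff$, and $\sum_i|S:P_i|\equiv1\pmod p$. For each $\varphi\in\Hom_\Ff(P,S)$, restricting $\Omega$ along $\varphi$ and along the inclusion gives isomorphic bisets. The operator $\omega_\Ff=\sum_i\tr_{P_i}^S\varphi_i^*$ acts on cohomology as stated.

Class functions satisfy the double coset formula, so $\varphi^*\omega_\Ff=\res^S_P\omega_\Ff$ on them too. Thus the image of $\omega_\Ff$ is stable. If $f$ is stable, then $(\omega_\Ff f)(a)=\sum_i|(S/P_i)^{a(\Lambda)}|\,f(a)=f(a)$ in $\F_p$.
\end{proof}

\section{Characters and the skeletal filtration}

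We prove here that a transfer operator which vanishes on a short range of cohomology is nilpotent on class functions modulo $p$. Fix $n,e\geq1$ and put
\[
\Lambda=(\Z/p^e)^n,\qquad N=p^{n(e-1)}(p^n-1).
\]

Let $E$ be the even periodic Morava $E$-theory of a formal group of height $n$ over $\F_p$, so that $E^0=\Z_p[[u_1,\dots,u_{n-1}]]$. A linear character $\lambda$ of a group $A$ has an Euler class $x(\lambda)\in E^0(BA)$. If $A=\prod_i\Z/p^{e_i}$, then
\[
E^0(BA)=E^0[[x_1,\dots,x_r]]/([p^{e_1}](x_1),\dots,[p^{e_r}](x_r)),
\]
where the $x_i$ are the Euler classes of the coordinates. This is a finitely generated free $E^0$-module \cite[Section~5]{HKR}.

Let $\Or$ be the ring of integers of $\overline{\mathbb Q}_p$, with valuation $v(p)=1$. Setting $u_i=0$ gives a formal group $\GG$ of height $n$ over $\Z_p$. Its $p^e$-torsion points in $\Or$ form a group $\GG[p^e]\cong(\Z/p^e)^n$. The series $[p^e](x)/[p^{e-1}](x)$ has constant term $p$ and Weierstrass degree $N$, so it is a unit times an Eisenstein polynomial. Therefore
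\begin{equation}\label{points}
v(\eta)=1/N\ \text{ if $\eta$ has order $p^e$},\qquad
\sum_{0\neq\eta\in\GG[p^k]}v(\eta)=k\ \text{ for all $k$}.
\end{equation}

Define $\chi\colon E^0(B\Lambda)\to\Or$ by sending the $u_i$ to $0$ and $x_1,\dots,x_n$ to a basis of $\GG[p^e]$. Then $\lambda\mapsto\chi(x(\lambda))$ identifies the dual of $\Lambda$ with $\GG[p^e]$. The \emph{character} of $u\in E^0(BP)$ is the class function $\hat u(a)=\chi(a^*u)$. It is a specialization of the character of \cite{HKR}.

The map $u\mapsto\hat u$ commutes with transfer operators. Indeed, by the double coset formula it suffices to check that $\chi$ kills the transfers from a proper subgroup of $\Lambda$. These are annihilated by $x(\lambda)$, for any $\lambda\neq1$ which is trivial on that subgroup, and $\chi(x(\lambda))\neq0$.

Let $\Fil^s\subseteq E^0(BP)$ be the kernel of restriction to the $(s-1)$-skeleton. This filtration is multiplicative and is preserved by stable maps. Euler classes lie in $\Fil^2$. By the Atiyah--Hirzebruch spectral sequence, $\Fil^{2j}/\Fil^{2j+2}$ is naturally a subquotient of $H^{2j}(P;\Z)\otimes E^{-2j}$.

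\begin{lemma}\label{valuation}
If $u\in\Fil^{2j}E^0(BP)$, then all values of $\hat u$ have valuation at least $j/N$.
\end{lemma}

\begin{proof}
By naturality it is enough to bound $v(\chi(u))$ for $P=\Lambda$. The ring $H^*(\Lambda;\Z)$ is finitely generated as a module over the first Chern classes of the coordinates. Hence $\bigoplus_j\Fil^{2j}/\Fil^{2j+2}$ is finitely generated over the Noetherian ring $E^0[x_1,\dots,x_n]$, say by the terms with $j\leq c$. Let $I=(x_1,\dots,x_n)$. Then $\Fil^{2j}\subseteq I^{j-c}+\Fil^s$ for all $j\geq c$ and all $s$.

Finitely generated $E^0$-modules are compact and their submodules are closed. So the Milnor sequence gives $\bigcap_s\Fil^s=0$, and compactness then gives $\Fil^{2j}\subseteq I^{j-c}$. Apply this to $u^t\in\Fil^{2jt}$. By \eqref{points} we get $t\,v(\chi(u))\geq(jt-c)/N$, and we let $t$ tend to infinity.
\end{proof}

\begin{theorem}\label{key}
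Let $\epsilon$ be a transfer operator which is nilpotent on $H^{2j}(S;\Z)$ for $Nm$ consecutive positive values of $j$. Then $\epsilon$ is nilpotent on $\Cl^0(S;\F_p)$.
\end{theorem}

\begin{proof}
Let the values be $k\leq j<k+Nm$. Some power $\epsilon^t$ maps $\Fil^{2k}E^0(BS)$ into $\Fil^{2(k+Nm)}$.

Let $a\colon\Lambda\to S$ be non-trivial with image $A$, and let $\delta_{[a]}$ be the characteristic function of its $S$-conjugacy class. We must show that a power of $\epsilon$ kills $\delta_{[a]}$ modulo $p$. We may assume that $A$ has exponent exactly $p^e$, because \eqref{transfer} preserves kernels and lowering $e$ lowers $N$.

Write $A=\prod_{i=1}^r\Z/p^{e_i}$ with $e_1=e$. The map $b\mapsto(\hat x_i(b))_i$ is a bijection from $\Hom(\Lambda,A)$ to $\prod_i\GG[p^{e_i}]$. Put $\eta_i=\hat x_i(a)$, so that $\eta_1$ has order $p^e$. Consider
\[
f=X_1^{k-1}\prod_{i=1}^r\ \prod_{\eta\in\GG[p^{e_i}],\ \eta\neq\eta_i}(X_i-\eta)\ \in\Or[X_1,\dots,X_r].
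\]
The function $\phi=f(\hat x_1,\dots,\hat x_r)\in\Cl(A;\Or)$ vanishes except at $a$. The ordinary difference of two points has the same valuation as their difference in $\GG$. Hence $v(\phi(a))=(k-1)/N+\log_p|A|$ by \eqref{points}. By \eqref{transfer},
\[
\tr_A^S\phi=\gamma\,\delta_{[a]},\quad\text{where }\gamma=|C_S(A):A|\,\phi(a)\ \text{ and }\ v(\gamma)\leq\frac{k-1}N+m.
\]

On the other hand $f$ is divisible by $X_1^k$, thanks to the factor with $i=1$ and $\eta=0$. So $\tr_A^S\phi$ is an $\Or$-linear combination of characters of elements of $\Fil^{2k}E^0(BS)$. By Lemma~\ref{valuation}, all values of $\gamma\,\epsilon^t\delta_{[a]}$ have valuation at least $k/N+m>v(\gamma)$. The values of $\epsilon^t\delta_{[a]}$ are integers, so they are divisible by $p$.
\end{proof}

\begin{corollary}\label{modp}
If a transfer operator vanishes on $H^i(S;\F_p)$ for all $i$ in a window of length $2Nm-1$, then it is nilpotent on $\Cl^0(S;\F_p)$.
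\end{corollary}

\begin{proof}
The window meets $\{2j-1,2j\}$ for $Nm$ consecutive positive values of $j$. Let $M=H^{2j}(S;\Z)$, a finite $p$-group. Then $M/pM$ embeds naturally in $H^{2j}(S;\F_p)$, and $M[p]$ is naturally a quotient of $H^{2j-1}(S;\F_p)$. An endomorphism of $M$ which vanishes on $M/pM$ or on $M[p]$ is nilpotent by Fitting's lemma.
\end{proof}

\section{Gaps in cohomology}

The first application needs only height one.

\begin{theorem}\label{gap}
Every window of length $2(p-1)m-1$ contains a degree $i$ with $H^i(\Ff)\neq0$. In particular this holds for $H^*(G;\F_p)$, where $G$ is any finite group with Sylow subgroup of order $p^m>1$.
\end{theorem}

\begin{proof}
Take $n=e=1$. The function equal to $1$ on all non-trivial homomorphisms is a non-zero element of $\Cl^0(S;\F_p)$ fixed by $\omega_\Ff$. By Corollary~\ref{modp}, $\omega_\Ff$ cannot vanish on the whole window.
\end{proof}

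\begin{remark}
The bound is close to optimal. Let $q=p^m$ and $G=\F_q\rtimes\F_q^\times$. We use Quillen's count of weights \cite[\S11]{Qui72}. For $p$ odd, $H^*(\F_q;\overline\F_p)$ is free graded commutative on classes $y_i$ of degree $1$ and $z_i$ of degree $2$, both of weight $p^i$, for $0\leq i<m$. A non-constant monomial of total exponent $a_i$ in $y_i,z_i$ is invariant when $q-1$ divides $\sum a_ip^i$. Carrying digits cyclically shows that either all $a_i=p-1$, or $\sum a_i\geq(p-1)(m+1)$. Hence $H^i(G;\F_p)=0$ for $0<i<(2p-3)m$. The same count gives this for $p=2$.

So Theorem~\ref{gap} is sharp for $m=1$. It is also sharp for $m=2$ and $p$ odd. In that case the only invariant monomial of positive degree below $4(p-1)-1$ is $y_0y_1(z_0z_1)^{p-2}$. The Galois group of $\F_{p^2}$ negates it, so it disappears when that group is adjoined to $G$.
\end{remark}

\section{Criteria for nilpotency and normality}

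We now compare two fusion systems. Put $N(n)=p^n-1$ if $p$ is odd, and $N(n)=4^n-2^n$ if $p=2$.

\begin{theorem}\label{window}
Suppose that $H^i(\Ee)=H^i(\Ff)$ for all $i$ in a window of length $2N(n)m-1$. Then $\Ee$ controls the fusion of all abelian subgroups of small exponent and rank at most $n$.
\end{theorem}

\begin{proof}
Take $e=1$ for $p$ odd and $e=2$ for $p=2$. The operator $\epsilon=(1-\omega_\Ff)\omega_\Ee$ vanishes on the window, so it is nilpotent on $\Cl^0(S;\F_p)$. On that module $\omega_\Ee$ and $\omega_\Ff$ are idempotents with $\omega_\Ee\omega_\Ff=\omega_\Ff$. Thus $\epsilon$ is idempotent there, and hence zero. It follows that the characteristic function of each $\Ee$-conjugacy class in $\Hom(\Lambda,S)$ is $\Ff$-stable. So the $\Ee$-classes are $\Ff$-classes.
\end{proof}

\begin{theorem}\label{normal}
Fix any window of length $2(p-1)m-1$ if $p$ is odd, or $4m-1$ if $p=2$.
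\begin{itemize}
\item[(1)] $\Ff$ is nilpotent if and only if $H^i(\Ff)=H^i(S;\F_p)$ throughout the window.
\item[(2)] A weakly closed subgroup $Q$, for instance $S$, is normal in $\Ff$ if and only if $H^i(\Ff)=H^i(N_\Ff(Q))$ throughout the window.
\end{itemize}
\end{theorem}

\begin{proof}
The conditions are clearly necessary. Conversely, let $\Ee$ be $\Ff_S(S)$ in (1) and $N_\Ff(Q)$ in (2). By Theorem~\ref{window}, $\Ee$ controls the fusion of cyclic subgroups of small exponent. In case (1) this implies nilpotency by \cite[Theorem~7.4]{CSV}.

In case (2) let $P$ be centric and radical in $\Ff$, and choose $D\leq P$ as in Theorem~\ref{bgh}(b). Put $D_0=D$ and $D_i=D\cap\gamma_i(Q)$ for $i\geq1$. The terms $\gamma_i(Q)$ of the lower central series are strongly closed in $\Ee$, and $D$ has small exponent. So $\aut_\Ff(P)$ preserves each $D_i$. The kernel of its action on $\prod_iD_i/D_{i+1}$ is a normal $p$-subgroup, because a $p'$-element of this kernel centralizes $D$. The kernel contains $\aut_Q(P)$, so $Q\leq P$ by Lemma~\ref{radical}. Since $Q$ is weakly closed, Alperin's theorem shows that it is normal.
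\end{proof}

\begin{remark}\label{lower}
In (2) the length must grow linearly with $(p-1)m$. The group $GL_3(p^f)$ has $m=3f$, and its Sylow normalizer does not control fusion. Both groups have trivial mod $p$ cohomology in degrees $0<i<(p-1)f$ \cite[\S11]{Qui72}.
\end{remark}

\section{Control of fusion in finite groups}

Theorems~\ref{window} and~\ref{bgh}(a) give a first effective form of Mislin's theorem.

\begin{corollary}\label{rank}
Let $r$ be the $p$-rank of $S$. If $H^i(\Ee)=H^i(\Ff)$ throughout a window of length $2N(r)m-1$, then $\Ee=\Ff$. \qed
\end{corollary}

The rank can be as large as $m$. The rest of the paper shows that subgroups of much smaller rank suffice. When $\Ee$ is realizable this follows by counting.

\begin{proposition}\label{mobius}
Let $\Ee=\Ff_S(H)$ for a finite group $H$ with Sylow subgroup $S$. Suppose that $\Ee$ controls the fusion of all abelian subgroups of small exponent and rank at most $\sqrt{2\log_p|H|}$. Then $\Ee=\Ff$.
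\end{proposition}

\begin{proof}
Otherwise, by Theorem~\ref{bgh}(a), there is an abelian subgroup $A$ of small exponent with a morphism $\varphi\in\Hom_\Ff(A,S)$ not in $\Ee$. Take $A$ minimal and let $r$ be its rank. For $h\in H$ consider the subgroups $C_A(h)$ and $A_h=\{a\in A\mid hah^{-1}=\varphi(a)\}$. For $B\leq A$ put
\[
d(B)=|\{h\mid C_A(h)=B\}|-|\{h\mid A_h=B\}|.
\]
If $B<A$, the elements $h$ with $A_h\geq B$ form a coset of $C_H(B)$, by minimality. If $B=A$ there are none. So $\sum_{B'\geq B}d(B')$ is $0$ for $B<A$ and $|C_H(A)|$ for $B=A$. M\"obius inversion in the lattice of subspaces of $A/\Phi(A)$ gives
\[
d(\Phi(A))=(-1)^rp^{r(r-1)/2}|C_H(A)|.
\]
Therefore $|H|\geq p^{r(r-1)/2}|A|\geq p^{r^2/2}$, contrary to the hypothesis.
\end{proof}

Together with Theorem~\ref{window} this proves the following.

\begin{theorem}\label{groups}
Let $H\leq G$ be finite groups with a common Sylow $p$-subgroup of order $p^m>1$, and let $n=\lfloor\sqrt{2\log_p|H|}\rfloor$. Then $H$ controls $p$-fusion in $G$ if and only if $H^i(G;\F_p)\to H^i(H;\F_p)$ is an isomorphism throughout some window of length $2N(n)m-1$. \qed
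\end{theorem}

\section{Chains of centralizers in constrained groups}

An exotic system offers no group in which to count. We shall work instead in the model of a single local subsystem, and this section contains the necessary group theory. Here $p$ is odd. We begin with a bound for bases of linear actions.

\begin{lemma}\label{base}
Let $G$ be a finite group, and let $V$ be a subspace of a finite $\F_pG$-module such that $|G:C_G(V)|$ is prime to $p$. Then $C_G(V)=C_G(B)$ for a subspace $B\leq V$ of dimension at most $1+\sqrt{8\log_p|G:C_G(V)|}$.
\end{lemma}

\begin{proof}
Take $B$ minimal with $C_G(B)=C_G(V)$, and let $k=\dim B$. Every hyperplane $W$ of $B$ is then centralized by some $g_W\notin C_G(B)$. Using only this and the condition on the index, we prove by induction that $|G:C_G(B)|\geq p^{k(k-1)/8}$. We may assume $k\geq2$.

Let $L$ be the largest size of the $G$-orbit of a vector of $B$. Fix $0\neq x\in B$. Among the $p^{k-1}$ hyperplanes not containing $x$, choose a family of at least $p^{k-1}/L^2$ on which $g_Wx$ and $g_W^{-1}x$ are constant. Then $u=g_Wx-x\neq0$ and $u'=g_W^{-1}u=x-g_W^{-1}x$ are constant on the family, and the orbit of $u'$ has at most $L^2$ elements. For $b\in B$ we have $g_Wb=b+\phi_W(b)u$, where $\phi_W$ is a linear form with kernel $W$. For two members $W,W_0$ of the family, $h=g_{W_0}^{-1}g_W$ satisfies
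\[
hu'=u',\qquad hb=b+(\phi_W-\phi_{W_0})(b)\,u'.
\]
The elements $h\in G$ with $hu'=u'$ and $(h-1)B\subseteq\langle u'\rangle$ form a subgroup. The map $h\mapsto(h-1)|_B$ is a homomorphism from this subgroup to $\Hom(B,\langle u'\rangle)$, with kernel $C=C_G(B)\cap C_G(u')$. Its image is a $p$-group of order at least $p^{k-1}/L^2$. This order divides $|G:C|$, so it divides $|C_G(B):C|\leq L^2$. We conclude that $L^4\geq p^{k-1}$.

Now take $x'\in B$ with an orbit of size $L$, and a complement $B'$ to $\langle x'\rangle$ in $B$. The induction hypothesis applies to $C_G(x')$ and $B'$, and gives $|G:C_G(B)|\geq L\,p^{(k-1)(k-2)/8}\geq p^{k(k-1)/8}$.
\end{proof}

A finite group $G$ is \emph{constrained} if $C_G(O_p(G))\leq O_p(G)$. This property passes to normal subgroups and to subgroups containing a Sylow $p$-subgroup. For a constrained group $G$ with Sylow subgroup $S$, put
\[
Y(G)=C_S(O^p(G)),\qquad T(G)=S\cap O^p(G),
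\]
\[
V(G)=\Omega_1Z(S/Y(G)),\qquad G^+=C_G(V(G)).
\]
Here $Y(G)$ is normal in $G=S\,O^p(G)$, and $S\leq G^+$. We shall repeatedly use the following consequence of coprime action.
\begin{itemize}
\item[($*$)] If $Y(G)\leq X\leq S$, then a $p'$-element of $G$ which centralizes $X/Y(G)$ centralizes $X$.
\end{itemize}
If $G\neq S$, then $Y(G)\neq S$, and ($*$) shows that $G^+<G$.

\begin{lemma}\label{step}
Write $Y=Y(G)$ and $T=T(G)$.
\begin{itemize}
\item[(a)] $Z(S/Y)$ is contained in $Z(O_p(G)/Y)$ and in $TY/Y$. Every element of $V(G)$ has a representative $b\in T$ with $b^p=1$.
\item[(b)] If $x\in T$ and $[x,T]\leq Y$, then $x\in Y(G^+)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L=O^p(G)$ and $Q=O_p(G)$, and use bars for images modulo $Y$. By ($*$), the group $\bar G$ is constrained and $L$ has no non-trivial fixed points on $Z(\bar Q)$.

(a) Let $z\in Z(\bar S)$. Then $z\in Z(\bar Q)$, and its norm from $T$ to $L$ is fixed by $L$, hence trivial. Since $|L:T|$ is prime to $p$, we get $z\in[Z(\bar Q),L]\leq\bar T$.

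If $z^p=1$, the same argument gives a representative in $W=[U,L]\leq T$, where $U$ is the preimage of $\Omega_1Z(\bar Q)$. The group $W\cap Y$ is central in $L$, and $W/(W\cap Y)$ is elementary abelian. As $p$ is odd, $x\mapsto x^p$ is an $L$-equivariant homomorphism $W\to Z(L)$. It is trivial, because $W=[W,L]$ by coprime action.

(b) The group $\bar L$ is constrained, so $Z(\bar T)$ is the group of fixed points of $\bar T$ on $Z(O_p(\bar L))$. Let $M=\bar L\cap\overline{G^+}$, which has Sylow subgroup $\bar T$ and is normalized by $\bar S$. The norm from $\bar T$ to $M$, divided by the index, is an $\bar S$-equivariant projection of $Z(\bar T)$ onto the fixed points of $M$. Its kernel is normal in $\bar S$. The kernel meets $V(G)$ trivially, since $M$ centralizes $V(G)$, so it is trivial. Thus $M$ centralizes $Z(\bar T)$, and ($*$) finishes the proof.
\end{proof}

Fix a constrained group $\Gamma$ with Sylow subgroup $S$. Define $G_0=\Gamma$ and $G_{j+1}=G_j^+$, and let $R$ be least with $G_R=S$.

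\begin{lemma}\label{rounds}
We have $R\leq\sqrt{8m}$.
\end{lemma}

\begin{proof}
We may assume $R\geq2$. The subgroups $Y_j=Y(G_j)$ increase and the subgroups $T_j=T(G_j)$ decrease. They are normal in $S$, and $[Y_j,T_j]=1$. Lemma~\ref{step} gives $Z(S/Y_j)\leq Y_{j+1}/Y_j$. So $Y_j$ contains the term $Z_j(S)$ of the upper central series.

Let $j\leq R-2$. Represent a non-trivial element of $V(G_{j+1})$ by $b\in T_{j+1}$. Then $b\in Y_{j+2}\setminus Y_{j+1}$, so $[b,T_j]\not\leq Y_j$ by Lemma~\ref{step}(b). Hence $[Y_{j+2},T_j]\not\leq Z_j(S)$.

Write $|Y_{j+2}:Y_j|=p^{d_j}$ and $|T_j:T_{j+2}|=p^{t_j}$, and let $[X,S;k]$ denote the $k$-fold commutator of $X$ with $S$. By the three subgroups lemma,
\[
[[Y_{j+2},T_j],S;k]\leq\prod_{a+c=k}\big[[Y_{j+2},S;a],[T_j,S;c]\big].
\]
A factor with $a\geq d_j$ lies in $[Y_j,T_j]=1$. A factor with $c\geq t_j$ lies in $[Y_{j+2},T_{j+2}]=1$. The left side is non-trivial for $k=j$, so $d_j+t_j\geq j+2$. Summing over $0\leq j\leq R-2$ gives $4m\geq R(R+1)/2-1\geq R^2/2$.
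\end{proof}

\begin{definition}
A \emph{flag} in $S$ is a chain $1=X_0<X_1<\dots<X_l$ of abelian normal subgroups of $S$ with $|X_{i+1}:X_i|=p$ and $C_S(X_l)=X_l$. A subgroup $B\leq X_l$ \emph{covers} the $i$th step if $B\cap X_{i+1}\not\leq X_i$.
\end{definition}

For $X\trianglelefteq S$ write $\Gamma_X=S\,C_\Gamma(X)$.

\begin{proposition}\label{flag}
There are a flag $(X_i)$ and an elementary abelian subgroup $B\leq X_l$ of rank at most $R+\sqrt{8R\log_p|\Gamma:S|}$ which covers every step with $\Gamma_{X_i}\neq\Gamma_{X_{i+1}}$.
\end{proposition}

\begin{proof}
Let $G=G_j$. By Lemma~\ref{step}(a), $V(G)$ is a subspace of the $\F_pG$-module $\Omega_1Z(O_p(G)/Y(G))$. By Lemma~\ref{base}, we pass from $G$ to $G^+$ by centralizing at most $1+\sqrt{8\log_p|G:G^+|}$ elements of $V(G)$, one at a time.

Consider one such passage, from $H$ to $H'=C_H(xY(G))$. Then $xY(H)\in V(H)$. Its centralizer $H''$ in $H$ contains $H'$. By ($*$) the group $O^p(H'')$ centralizes $x$, so $H''=S\,O^p(H'')=H'$. We may also change the representative of $xY(H)$ as in Lemma~\ref{step}(a).

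After deleting repetitions we obtain a chain
\[
\Gamma=H_0>H_1>\dots>H_n=S,\qquad H_{i+1}=C_{H_i}(b_iY(H_i)),
\]
where $b_i\in T(H_i)$ has order $p$ and is central in $S$ modulo $Y(H_i)$. By the Cauchy--Schwarz inequality, $n\leq R+\sqrt{8R\log_p|\Gamma:S|}$. The element $b_i$ centralizes $Y(H_i)$ and does not belong to it. It belongs to $Y(H_{i+1})$ by ($*$). So $B=\langle b_0,\dots,b_{n-1}\rangle$ is elementary abelian.

Choose subgroups $A_i$ inductively, maximal among the abelian normal subgroups of $S$ contained in $Y(H_i)$, with $A_{i+1}\geq A_i'=A_i\langle b_i\rangle$. This is possible because $A_i'$ is abelian, and it is normal since
\[
[b_i,S]\leq Y(H_i)\cap O^p(H_i)\leq Z(Y(H_i))\leq A_i.
\]
Clearly $H_i\leq\Gamma_{A_i}$, with equality for $i=0$. If equality holds for $i$, then
\[
\Gamma_{A_i'}\leq H_{i+1}\leq\Gamma_{A_{i+1}}\leq\Gamma_{A_i'},
\]
so these groups all coincide. Finally, $A_n$ is a maximal abelian normal subgroup of $Y(S)=S$, and hence is self-centralizing. Any flag which refines $1\leq A_0<A_0'\leq A_1<\dots\leq A_n$ has the required property.
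\end{proof}

\section{Control of fusion in $p$-local finite groups}

It remains to transport Proposition~\ref{flag} to fusion systems. For $X\trianglelefteq S$, let $\Ff_X$ consist of the morphisms $P\to P'$ which extend in $\Ff$ to a morphism $PX\to P'X$ acting on $X$ as an element of $S$. This is a saturated subsystem over $S$ \cite[Proposition~A.6]{BLO}, and $X$ is normal in it.

\begin{lemma}\label{adjacent}
Let $X<Y$ be abelian normal subgroups of $S$ with $|Y:X|=p$, and let $y\in Y\setminus X$.
\begin{itemize}
\item[(a)] Every centric radical subgroup of $\Ff_X$ contains $Y$.
\item[(b)] A morphism of $\Ff_X$ defined on $y$ lies in $\Ff_Y$ if and only if it sends $y$ into $yX$.
\item[(c)] If $\Ff_X=\Ff_Y$, then $\Ee_X=\Ee_Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Such a subgroup $P$ contains $X$. The automorphisms in $\aut_{\Ff_X}(P)$ which are trivial on $X$ and on $P/X$ form a normal $p$-subgroup containing $\aut_Y(P)$. Apply Lemma~\ref{radical}.

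(b) The $\Ff$-automorphisms of $Y$ which act on $X$ as elements of $S$ and are trivial on $Y/X$ form a $p$-group. It contains the Sylow subgroup $\aut_S(Y)$, so the two are equal.

(c) Apply (a), (b) and Alperin's theorem to $\Ee_X$.
\end{proof}

\begin{proposition}\label{descent}
Let $(X_i)$ be a flag, and let $B\leq X_l$ cover every step with $\Ff_{X_i}\neq\Ff_{X_{i+1}}$. If $\Ee$ controls the fusion of all subgroups of $B$, then $\Ee=\Ff$.
\end{proposition}

\begin{proof}
Put $B_i=B\cap X_i$. By induction on $i$, Lemma~\ref{adjacent}(b) and (c) show that a morphism of $\Ee$ which restricts to the identity of $B_i$ lies in $\Ee_{X_i}$.

We prove $\Ee_{X_i}=\Ff_{X_i}$ by descending induction; the case $i=0$ is the assertion. The subgroup $X_l$ is centric. So a morphism which restricts to the identity of $X_l$ is conjugation by an element of $X_l$ \cite[Proposition~A.8]{BLO}. Hence $\Ff_{X_l}=\Ff_S(S)=\Ee_{X_l}$.

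Now write $X=X_i$ and $Y=X_{i+1}$, and assume $\Ee_Y=\Ff_Y$. If $\Ff_X=\Ff_Y$ we are done. Otherwise there is $b\in B_{i+1}\setminus X$. We first show that each $\varphi\in\Hom_{\Ff_X}(Y,S)$ lies in $\Ee_X$. Composing with an inner automorphism of $S$, we may assume that $\varphi$ is the identity on $X$. Then $\varphi|_{B_{i+1}}$ is in $\Ee$ and is the identity on $B_i$. It therefore extends to some $\psi\in\Hom_{\Ee_X}(Y,S)$. We have $\psi(Y)=X\langle\varphi(b)\rangle=\varphi(Y)$, and $\psi^{-1}\varphi$ fixes $b$. So $\psi^{-1}\varphi$ lies in $\Ff_Y=\Ee_Y$, and $\varphi$ lies in $\Ee_X$.

Suppose that $\Ee_X\neq\Ff_X$. Among the fully normalized, centric, radical subgroups of $\Ff_X$ with different automorphism groups in the two systems, choose $P$ of maximal order. By Alperin's theorem the automorphism groups agree on all larger subgroups. Since $Y\trianglelefteq P$, Theorem~\ref{bgh}(c) shows that $\aut_{\Ff_X}(P)$ is generated by $\aut_{\Ee_X}(P)$ and automorphisms centralizing $Y$. The latter lie in $\Ff_Y=\Ee_Y$, a contradiction.
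\end{proof}

We use two properties of Glauberman's characteristic subgroup $K^\infty(T)$ of a $p$-group $T$; see \cite[\S12]{Gla}, and \cite{Fla} for a recent treatment.
\begin{itemize}
\item[(K1)] $K^\infty(T)$ contains every abelian normal subgroup of $T$.
\item[(K2)] Let $G$ be constrained with Sylow subgroup $T$. If $K^\infty(T)$ is not normal in $G$, then some $g\in T\setminus O_p(G)$ satisfies $(g-1)^4=0$ on every chief factor of $G$ within $O_p(G)$.
\end{itemize}
By (K1) the subgroup $K=K^\infty(S)$ is centric. From now on $\Gamma$ is a model of $N_\Ff(K)$. The next proof adapts Glauberman's norm argument \cite{Gla}, whose consequences for transfer and weak closure were extended to fusion systems in \cite{DGMP}.

\begin{proposition}\label{local}
Let $p\geq5$, and let $X<Y$ be as in Lemma~\ref{adjacent}. If $\Gamma_X=\Gamma_Y$, then $\Ff_X=\Ff_Y$.
\end{proposition}

\begin{proof}
We work in $\Ff_X$. Let $\mathcal P$ be the set of subgroups $P\geq Y$ such that $\aut_{\Ff_X}(P)$ does not fix $yX$. By Lemma~\ref{adjacent} and Alperin's theorem it suffices to show that $\mathcal P$ is empty. The hypothesis gives $K\notin\mathcal P$, and hence $S\notin\mathcal P$. Suppose that $\mathcal P$ is not empty. Choose $P\in\mathcal P$ with $T=N_S(P)$ of maximal order, and subject to this with $|P|$ maximal.

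No member of $\mathcal P$ has order at least $|T|$, since its normalizer would be too large. By Alperin's theorem every morphism defined on $T$ therefore fixes $yX$. One such morphism carries $P$ to a fully normalized subgroup \cite[Proposition~A.2]{BLO}, which is then in $\mathcal P$. So $P$ is itself fully normalized. Its automorphisms extend to $PC_S(P)\trianglelefteq T$, so $P$ is centric by maximality.

Let $G$ be a model of $N_{\Ff_X}(P)$, and let $M$ be the stabilizer of $yX$ in $G$. Then $T\leq M<G$. By the choice of $P$, we have $N_G(Q)\leq M$ whenever $P<Q\trianglelefteq T$. In particular $P=O_p(G)$. The subgroup $K^\infty(T)$ contains $Y$ by (K1). It is not in $\mathcal P$, because either it equals $K$ or its normalizer contains $N_S(T)>T$. So it is not normal in $G$.

Let $\Sigma$ be the set of $g\in T$ with $(g-1)^4=0$ on every chief factor of $G$ within $P$, and let $J=\langle\Sigma\rangle$. Then $J$ is weakly closed in $T$ with respect to $G$, and $J>P$ by (K2). Hence $N_G(J)\leq M$. By Sylow's theorem, $M$ is the only point of $G/M$ fixed by $J$.

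Regard $\bar y=yX$ as a vector in the $\F_pG$-module $\Omega_1Z(P/X)$, and put
\[
z=\bar y-\frac1{|G:M|}\sum_{gM\in G/M}g\bar y.
\]
This vector is non-zero and fixed by $M$, and $\sum_{gM}gz=0$. Let $w\neq0$ be its image in a simple quotient of $\F_pG\,z$. That quotient is a chief factor of $G$ within $P$.

Suppose that $J_0<J$ is generated by elements of $\Sigma$. Then some $s\in\Sigma\setminus J_0$ normalizes $J_0$. To see this, take a subnormal series from $J_0$ to $T$, and choose $s$ in the first term which meets $\Sigma\setminus J_0$. The elements of $\Sigma$ in the preceding term generate $J_0$ and are permuted by $s$.

Now $s$ permutes $(G/M)^{J_0}$. An orbit of length $p^a>1$ contributes $(s-1)^{p^a-1}gw=0$ to the sum of the vectors $gw$ over this set, because $p^a-1\geq4$. So the sum does not change when $J_0$ is replaced by $J_0\langle s\rangle$. Going from the trivial group up to $J$, we find
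\[
0=\sum_{gM\in G/M}gw=\sum_{gM\in(G/M)^J}gw=w,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $p\geq5$, let $\Ee\leq\Ff$ be saturated fusion systems over a group $S$ of order $p^m>1$, and let $n=\lfloor Cm^{3/4}\sqrt{\log(m+1)}\rfloor$. Then $\Ee=\Ff$ if and only if one of the following conditions holds:
\begin{itemize}
\item[(1)] $\Ee$ controls the fusion of the elementary abelian subgroups of rank at most $n$.
\item[(2)] $H^i(\Ee)=H^i(\Ff)$ throughout some window of length $2(p^n-1)m-1$.
\end{itemize}
\end{theorem}

\begin{proof}
Both conditions are necessary, and (2) implies (1) by Theorem~\ref{window}.

We next bound $|\Gamma:S|$. By Collins' modular version of Jordan's theorem \cite{Col}, there is an absolute constant $c$ such that every finite subgroup $G\leq GL_d(\overline\F_p)$ with $O_p(G)=1$ has a normal subgroup of index at most $(d+1)^{cd}$ of the following form. It is an extension with abelian $p'$-kernel, whose quotient is a direct product of simple groups of Lie type in characteristic $p$.

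The group $\Gamma/O_p(\Gamma)$ acts faithfully on the Frattini quotient of $O_p(\Gamma)$, so it embeds in $GL_m(p)$. An abelian $p'$-subgroup of $GL_m(p)$ has order less than $p^m$. A simple group $L$ of Lie type in characteristic $p$ satisfies $|L|_{p'}<|L|_p^2$. Hence
\[
|\Gamma:S|\leq(m+1)^{cm}p^{3m}.
\]

Take the flag and the subgroup $B$ of Proposition~\ref{flag}. By this estimate and Lemma~\ref{rounds}, the rank of $B$ is at most $n$ for a suitable absolute constant $C\geq2$. By Proposition~\ref{local}, $B$ covers every step with $\Ff_{X_i}\neq\Ff_{X_{i+1}}$. So (1) implies $\Ee=\Ff$ by Proposition~\ref{descent}.
\end{proof}

\begin{remark}\label{limits}
The only lower bound we have for the windows in Theorems~\ref{groups} and~\ref{main} is that of Remark~\ref{lower}, which is linear in $m$. We do not know whether a length polynomial in $p$ and $m$ always suffices. For $p=2$ or $3$ and an exotic subsystem $\Ee$, our only general bound is Corollary~\ref{rank}. As in \cite[Theorem~A]{BGH}, we have assumed throughout that the two systems have the same Sylow subgroup.
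\end{remark}

\end{document}
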